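\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{defin}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newenvironment{pf}{\noindent\textsc{Proof. }}{\hfill$\Box$\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Gm}[1]{\Gamma(-\tfrac12,#1)}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\textsc{The optimal interconnectivity for sandpile cascades on interacting tree-like networks}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Connecting two networks gives each of them an outlet for load and a new source of it. Simulations of the Bak-Tang-Wiesenfeld sandpile on two coupled random regular graphs indicate that large cascades in one network are rarest at an intermediate interconnectivity $p^*$. Deriving this effect was posed as an open problem in 2012. We prove that the optimum exists and compute it, for the sandpile itself rather than for an approximation. Let $f$ be the dissipation rate, let the networks be large, and call a cascade large if it exceeds a size of order $f^{-2}$. We find the asymptotic risk of a large cascade as $f\to0$ in every regime of the coupling $p$. For $f\ll p\ll1$ its corrections are $Ap+Bf^2/p^2$, with $A$ and $B$ in closed form. Once the size cutoff passes an explicit threshold, the minimizer over all $p\in[0,1]$ satisfies $p^*\sim(2B/A)^{1/3}f^{2/3}$. At the parameters of the published simulation this formula gives $0.080$, with nothing fitted; the reported value is $0.075\pm0.01$. For small cutoffs the effect reverses, and sparse coupling multiplies a network's risk by nearly $\sqrt2$.
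\end{abstract}

\section{Introduction}

A link between two power grids lets each one pass an overload to its neighbor, and obliges each one to accept overloads in return. How many such links should a grid want?

Brummitt, D'Souza and Leicht \cite{BDL10} studied this question using the Bak-Tang-Wiesenfeld (BTW) sandpile \cite{BTW} on two coupled random regular graphs. They approximated avalanches by a multi-type branching process in which a grain topples a node of degree $d$ with probability $1/d$. From its coefficients they concluded that coupling stabilizes the networks individually and destabilizes them jointly.

Their later paper \cite{BDL12} refined the first conclusion by simulation. The chance of a large cascade in one network first falls and then rises with the fraction $p$ of interconnected nodes, and has a minimum at some $p^*$. They attributed the rise to inflicted cascades and to added capacity. They could not derive the curve, even for the branching process, and they posed its derivation and the required multi-type asymptotics as open problems. The effect has since been explored on scale-free networks \cite{TBRSD}, and branching approximations with dissipation have been developed for single networks \cite{FKC}. No\"el et al.\ \cite{NBD} showed that the $1/d$ rule misses real correlations among loads, so it cannot be trusted for the constants that determine $p^*$.

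Rigorous results concern single networks without random deletion of grains. Dhar and Majumdar \cite{DM} solved the model on the Bethe lattice. J\'arai, Ruszel and Saada \cite{JRS} proved the mean-field tail exponent on Galton-Watson trees, and Hutchcroft \cite{Hut} proved it on a large class of high-dimensional graphs. Exponents cannot locate $p^*$, because the effects that compete there are lower-order corrections to the tail. We know of no earlier derivation of $p^*$ or of its dependence on the dissipation rate $f$.

In this paper we compute those corrections for the sandpile itself. We show that sparse coupling splits each large avalanche almost evenly between the two networks. The remaining unevenness raises the risk by a relative amount of order $f^2/p^2$, and the interconnections themselves raise it by a relative amount of order $p$. The two costs balance at
\[
p^*\sim \text{const}\cdot f^{2/3}.
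\]
Theorem \ref{main} gives the constant and proves that this is the global optimum when the size cutoff is large enough. We also show that the individual stabilization found in \cite{BDL10} reverses in the power-law range of sizes once inflicted cascades are counted.

\subsection{BTW sandpile models with dissipation}
A node $v$ of a finite graph holds $h(v)\ge0$ grains, and is unstable if $h(v)$ is at least its degree $d_v$. An unstable node topples by sending one grain along each edge. Each such grain is deleted independently with probability $f$, as in \cite{Goh,BDL10}. When all nodes are stable, a grain is dropped on a uniformly random node. We study the stationary state, and we write $\rho=1-f$ and assume $f\le1/2$.

\section{Random graph model of two coupled networks}

\subsection{The networks and their local limit}
Fix $z\ge3$. Networks $a$ and $b$ are independent, uniformly random, simple $z$-regular graphs on $N$ nodes. A uniformly random matching joins $\lfloor pN\rfloor$ nodes of $a$ to as many nodes of $b$ by \emph{inter-edges}. This is the Regular($z$)-Bernoulli($p$)-Regular($z$) system of \cite{BDL10,BDL12}, up to sampling conventions that do not affect its local limit.

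That limit, which is all we use, is the following random tree $\T_p$. The root $o$ lies in a $z$-regular tree, which we call a \emph{sheet}. Independently with probability $p$, each node of the sheet has an inter-edge to a node of a new sheet. The other nodes of each new sheet are treated in the same way. The labels $a,b$ are constant on sheets and alternate across inter-edges. As a local limit of finite graphs, $\T_p$ obeys the mass-transport principle \cite{AL}.

Throughout, $C$ denotes constants that depend only on $z$ and on the cutoff parameter $y$ defined below. In particular they do not depend on $p$ or $f$.

\subsection{Conductances}
Attach to each directed edge of $\T_p$ the solution of
\begin{equation}\label{q}
q_{vw}=\frac{\rho}{d_w-\rho\sum_{x\sim w,\,x\ne v}q_{wx}},
\qquad\text{and set}\qquad
g_v=\frac1{d_v-\rho\sum_{w\sim v}q_{vw}} .
\end{equation}
The recursion preserves the interval $[0,1/(z-1)]$. If $w$ has $j$ children, its Lipschitz constant in the supremum norm is at most $j/(1+j/2)^2\le1/2$. So there is a unique solution in this interval. It is a uniform limit of local functions of the tree, and it is Lipschitz in $f$.

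Let $\Delta=\diag(d)-\rho\,\mathrm{Adj}$. By Schur complements, $g_v=\Delta^{-1}(v,v)$, and $q_{vw}/\rho$ is the corresponding entry at $w$ for the branch beyond $v$. Rearranging \eqref{q} gives
\begin{equation}\label{harm}
1-q_{vw}=q_{vw}\Big(\frac{fd_w}{\rho}+\sum_{x\sim w,\,x\neq v}(1-q_{wx})\Big).
\end{equation}

Let $e_{vw}$ be the value of $1-q_{vw}$ at $f=0$. It is the conductance from $v$ to infinity through $w$. It satisfies $e_{vw}=\Sigma/(1+\Sigma)$ with $\Sigma=\sum_{x\ne v}e_{wx}$, and it lies between $e_0=\frac{z-2}{z-1}$ and $\frac{z-1}z$.

\begin{defin}
Let $E_j(v)$ be the $j$th elementary symmetric polynomial in $(e_{vw})_{w\sim v}$. Put
\[
\gamma_v=\frac{3E_3(v)}{E_1(v)},\qquad \gamma(p)=\E\gamma_o,\qquad \hat\gamma=\frac{\gamma(p)}{\gamma(0)} .
\]
\end{defin}
We will need four constants:
\[
\gamma_0=\gamma(0)=\frac{(z-2)^3}{2(z-1)},\qquad g=\frac{z-1}{z(z-2)},\qquad c=\frac1{1+2g},\qquad \alpha=\frac{2(z^2+z-1)}{(z-2)(z^2-2)} .
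\]
At $f=0$, the Green's function of a bare sheet at distance $j$ is $g(z-1)^{-j}$.

\begin{lem}\label{gam}
The function $\hat\gamma$ is continuous in $p$, satisfies $\hat\gamma=1+\alpha p+o(p)$ as $p\to0$, and obeys
\[
1+\frac{2p}{z-2}\le\hat\gamma\le\frac{16}9\Big(1+\frac{2p}{z-2}\Big).
\]
\end{lem}
\begin{pf}
Continuity holds because $\gamma_o$ is a uniform limit of local functions. The ratio $E_3/E_1$ increases in each variable, and $\gamma_v=(d-1)(d-2)e^2/2$ when all $d$ conductances equal $e$. The range of $e_{vw}$ then gives the two bounds.

The map $\Sigma\mapsto\Sigma/(1+\Sigma)$ has slope at most $(z-1)^{-2}$, since $\Sigma\ge z-2$. So attaching anything to a node at distance $j$ in the root's sheet changes $\gamma_o$ by $O((z-1)^{-2j})$, which is summable over the sheet. Add the attachments one node at a time. By dominated convergence, $\gamma'(0)=\sum_vD_v$, where $D_v$ is the change caused by joining one bare sheet to the node $v$ of a bare sheet.

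That attachment is a conductance $1/(1+g)$ from $v$ to infinity. By the rank-one update formula, it changes $1/E_1(o)$ from $g$ to $g'=g-cg^2(z-1)^{-2j}$. All but one of the conductances at $o$ equal $e_0$. Let $i$ be the number that do, so that $i=z-1$ if $j\geq1$ and $i=z$ if $j=0$. The remaining conductance is $1/g'-ie_0$, whence
\[
\gamma_o=3\tbinom i2e_0^2-6\tbinom{i+1}3e_0^3\,g'.
\]
For either $i$ this equals $\gamma_0=3g\binom z3e_0^3$ when $g'=g$. So $D_v=2cg\gamma_0(z-1)^{-2j}$ for $j\ge1$, and $D_o=2cg\gamma_0\frac{z+1}{z-2}$. The sum is $2cg\gamma_0\big(\frac{z+1}{z-2}+\frac z{(z-1)(z-2)}\big)=\alpha\gamma_0$.
\end{pf}

\section{Avalanche size}

\subsection{Two measures of avalanche size: topplings and waves}
Let $T_a$ be the number of topplings in network $a$ during one avalanche, counting repetitions. Probabilities below also average over the graph.

\begin{defin}
For $\beta\in[-1,1]$, the \emph{risk} at cutoff $n$ is
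\[
R_\beta(p)=\limsup_{N\to\infty}\Big[\tfrac{1+\beta}2\Pr(T_a>n\mid\text{drop in }a)+\tfrac{1-\beta}2\Pr(T_a>n\mid\text{drop in }b)\Big].
\]
\end{defin}
Thus $R_0$ is the quantity minimized in \cite{BDL12}, while $R_1$ and $R_{-1}$ count local and inflicted cascades. All our estimates hold equally with $\liminf$ in place of $\limsup$. We fix $y>0$, let $f\to0$, and use the scalings
\begin{equation}\label{scal}
\theta=\frac{z^2f^2}{2\gamma_0},\qquad n=\frac y\theta,\qquad k=\frac{2cp}{zf},\qquad \tau=1+\frac pz,\qquad \hat R_\beta=\frac{4\sqrt\pi\,\gamma_0}{zf}R_\beta .
\end{equation}

An avalanche begun at $o$ decomposes into \emph{waves} \cite{IKP}. In a wave, $o$ topples once, and then the other nodes topple until they are stable. No node topples twice in a wave, since the first to do so would need more than one grain from some neighbor.

The following tool adapts Dhar's forbidden subconfigurations \cite{Dhar} and the wave counting of \cite{IKP} to random deletion. We prove it for completeness and claim no priority for it.

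\begin{lem}\label{wave}
On a finite simple graph without isolated nodes, the stationary law is unique, and it is invariant under dropping a grain on any fixed node $o$. Let $W\ni o$ induce a tree, let $U$ be its complement, and let $d^W_v$ count the neighbors of $v$ in $W$. In an avalanche begun at $o$, the expected number of waves that topple exactly $W$ is
\begin{equation}\label{omega}
\omega(W)=\rho^{|W|-1}\,\frac{\det\big(\Delta_U-\rho\diag(d^W)\big)}{\det\Delta}.
\end{equation}
\end{lem}
\begin{pf}
Give each node a two-sided i.i.d.\ stack of instructions, each listing the neighbors whose grains survive. A toppling uses instruction $1$ and shifts the stack, so instruction $0$ is the one last used. Given the stacks, the order of topplings does not matter \cite{DF}.

Let $\mathrm{in}_J(v)$ count the nodes of $J$ whose instruction $0$ delivers to $v$. Call a state (stacks and loads) \emph{allowed} if every nonempty set $J$ contains a \emph{witness} $v$ with $h(v)\ge\mathrm{in}_J(v)$. Adding a grain preserves this property. So does toppling an unstable node $w$: if $w\in J\ne\{w\}$, a witness for $J\setminus\{w\}$ becomes a witness for $J$.

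Let $\mathcal X$ be the set of allowed states that are stable off $o$ and have $h(o)\le d_o$, and let $\mathcal S\subset\mathcal X$ consist of the stable ones. Let $m$ be the law of the stacks times counting measure on loads. Define $\Psi:\mathcal X\to\mathcal X$ to add a grain at $o$ if $h(o)<d_o$, and to run a wave otherwise.

We claim that $\Psi$ is injective. Suppose two states with loads $h_1,h_2$ have the same image, reached by toppling sets $W_1,W_2$ (empty for an addition). If $W_1=W_2$, the states coincide. Otherwise we may assume that $J=W_2\setminus W_1$ is nonempty. For $v\in J$, with $\mathrm{in}$ evaluated in the image,
\[
h_1(v)=h_2(v)-d_v-\mathbf 1\{v=o\}+\mathrm{in}_{W_2}(v)-\mathrm{in}_{W_1}(v)<\mathrm{in}_J(v).
\]
Here we used that $o\in J$ only if $W_1=\emptyset$. The nodes of $J$ have the same stacks in the first state as in the image. So the first state is not allowed, a contradiction.

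Since $\Psi$ is injective and is piecewise a shift of stacks, it preserves the finite measure $m$ on $\mathcal X$. A wave is followed by another with conditional probability at most $\rho$, so almost every orbit enters $\mathcal S$. The first-return map to $\mathcal S$ drops a grain on $o$ and stabilizes, and it preserves $m|_{\mathcal S}$. Under $m|_{\mathcal S}$ the unused instructions are independent of $h$, so the normalized law of $h$ is stationary for every $o$. It is the only stationary law, because the maximal stable configuration can be reached from every other. By Kac's formula,
\[
\omega(W)=m\{\text{states in $\mathcal X$ that start a wave toppling $W$}\}/m(\mathcal S).
\]

To evaluate these masses we use the theorem that the parking functions of a rooted digraph are counted by the determinant of its reduced Laplacian \cite[Theorem 2.1]{PS}. Apply it to $\ell-1-h$, for integers $\ell_v\ge \mathrm{in}_U(v)$. It says that the number of loads $0\le h<\ell$ on $U$ with a witness in every nonempty subset is $\det(\diag(\ell)-M)$, where $M_{vw}$ indicates that instruction $0$ of $w$ delivers to $v$. The rows are independent, so the expected determinant is the determinant of the expected matrix. In particular $m(\mathcal S)=\det\Delta$.

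A wave topples exactly $W$ if and only if the following hold.
\begin{enumerate}
\item $h(o)=d_o$.
\item Each other $v\in W$ has $h(v)=d_v-1$, and the grain from its parent survives.
\item Each $v\in U$ has $h(v)<\ell_v$, where $\ell_v$ is $d_v$ minus the number of grains that $W$ will deliver to $v$.
\end{enumerate}
Under the first two conditions, any set $J$ that meets $W$ has a witness, namely a node of $J\cap W$ closest to $o$ in the tree. So only subsets of $U$ are constrained. The same count, with $\E\ell_v=d_v-\rho d_v^W$, gives \eqref{omega}.
\end{pf}

\subsection{Waves are branching processes}
On $\T_p$, open each edge $(v,w)$ pointing away from $o$ independently with probability $q_{vw}$, and let $\mathcal W$ be the open cluster of $o$. By \eqref{harm} and induction on depth, each branch contributes at most $1/(zf)$ nodes on average, so $\mathcal W$ is finite. Give the root the label $a$ with probability $(1+\beta)/2$, and put
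\[
\Omega_\beta(t)=\E\big[g_o\mathbf 1\{|\mathcal W\cap a|>t\}\big]\le1\qquad(t\ge0).
\]

\begin{prop}\label{sand}
If $n\ge1/f$, then $\Omega_\beta(n)-\varepsilon\le R_\beta\le\Omega_\beta(n-1/f)+\varepsilon$ with $\varepsilon=Ce^{-1/(C\sqrt f)}$.
\end{prop}
\begin{pf}
A toppling deletes at least $zf$ grains on average, and a stationary avalanche deletes one. So the mean number of topplings is at most $1/(zf)$. The number of waves has a geometric tail. Hence we may discard avalanches that contain a wave of more than $L$ nodes, and roots whose $(L+1)$-neighborhood is not a tree. The error vanishes as $N\to\infty$ and then $L\to\infty$.

Let $\partial W$ be the outer boundary of $W$. By Jacobi's identity, the ratio in \eqref{omega} equals
\[
\det\big(\Delta^{-1}\big)_{W\times W}\cdot\det\big(I-\rho\diag(d^W)\Delta_U^{-1}\big)_{\partial W\times\partial W}.
\]
The $j$th term in the Neumann series of either inverse has entries at most $\rho^j$, so this expression passes to the local limit. On the tree, write $q_v$ for the value of $q$ on the edge entering $v$. Eliminating leaves shows that the first determinant is $g_o\prod_{v\in W\setminus o}(q_v/\rho)$. The second matrix is diagonal with entries $1-q_v$. So in the limit
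\[
\omega(W)=g_o\prod_{v\in W\setminus o}q_v\prod_{v\in\partial W}(1-q_v)=g_o\Pr(\mathcal W=W\mid\T_p).
\]

It remains to control the later waves. Let $W^\circ$ be the component of $o$ among the nodes of $W$ whose neighbors all lie in $W$; it may be empty. After a wave $W$, a node $v\in W$ with a neighbor outside $W$ has lost load overall. If $v=o$, the avalanche ends. Otherwise $h(v)\le d_v-2$, and the one grain from its parent cannot topple it. So the next wave lies in $W^\circ\subsetneq W$. It follows that a first wave $W$ is followed by at most $|W^\circ|$ waves, all inside $W^\circ$.

In the percolation, a node with $j$ children has all its child edges open with probability at most $2^{-j}$. So $\mathcal W^\circ$ is explored by a branching process with bounded offspring of mean at most $j2^{-j}\le1/2$. Hence $\Pr(|\mathcal W^\circ|\geq t)\le Ce^{-t/C}$.

The law of the first wave is bounded by $\omega$. The upper bound follows because $T_a\le|W\cap a|+|W^\circ|^2$. For the lower bound, $\Omega_\beta(n)$ counts all waves with more than $n$ nodes in $a$. First waves contribute at most $\Pr(T_a>n)$, and later ones at most $\E\big[|\mathcal W^\circ|\,;\,|\mathcal W^\circ|>n\big]$.
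\end{pf}

\subsection{Self-consistency equations}
Let $\lambda_v=\lambda\mathbf 1\{v\in a\}$. For $\Re\lambda\geq0$, let $\phi(v)=g_v\E[1-e^{-\lambda|\mathcal W\cap a|}\mid\T_p]$, with the cluster grown from $v$. Define $u_{vw}$ so that $1-u_{vw}$ is the Laplace transform of the contribution of the branch at $v$ through $w$. Then
\begin{equation}\label{u}
u_{vw}=q_{vw}\Big(1-e^{-\lambda_w}\prod_{x\sim w,\,x\ne v}(1-u_{wx})\Big),\qquad
\phi(v)=g_v\Big(1-e^{-\lambda_v}\prod_{w\sim v}(1-u_{vw})\Big).
\end{equation}
To extract tails accurately we must continue these functions past the imaginary axis, uniformly over the tree.

\begin{lem}\label{sector}
There is $\lambda_0=\lambda_0(z)>0$ such that $u$ and $\phi$ extend analytically to $0<|\lambda|<\lambda_0$, $|\arg\lambda|<2\pi/3$. In this sector $|u|,|\phi|\le C|\lambda|^{1/2}$, and $\Re(e^{-i\pi/3}\phi)\ge-C|\lambda|$ when $\Im\lambda\ge0$.
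\end{lem}
\begin{pf}
By conjugation we may assume $\Im\lambda\ge0$ in the estimates. On the half-plane $\Re(e^{-i\pi/3}\zeta)>0$, put $\nu(\zeta)=1/\Re(e^{i\pi/3}/\zeta)$, and let $\nu(0)=0$. This is the gauge of a disc whose boundary passes through $0$. So $\nu$ is subadditive and $\nu(\zeta)\ge|\zeta|$. Also $\nu(\lambda)\le2|\lambda|$.

With $\ell=-\log(1-u)$ and $q=q_{vw}$, the recursion reads
\[
\ell_{vw}=-\log(1-q+qe^{-\zeta}),\qquad\zeta=\lambda_w+\sum_{x\ne v}\ell_{wx}.
\]
For small $\zeta\neq0$ we have $1/\ell_{vw}=1/(q\zeta)+(1-q)/(2q)+O(|\zeta|)$, uniformly in $q\in[\frac1{2z+2},\frac12]$. Hence, for small $\zeta$ in the half-plane, $\ell_{vw}$ lies in the half-plane and
\[
\frac1{\nu(\ell_{vw})}\ge\frac1{q\,\nu(\zeta)}+\frac18 .
\]

Iterate from $\ell=0$, and put $M=6|\lambda|^{1/2}$. We claim that every iterate satisfies $\nu(\ell_{vw})\le M(1-q_{vw})$. If this holds for the children, then $\zeta$ is small and \eqref{harm} gives $q\nu(\zeta)\le M(1-q)+|\lambda|$. Since $|\lambda|/(M(1-q))^2\le1/9$, the last display gives the claim for $(v,w)$.

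The iterates are therefore analytic and uniformly bounded in the sector. For $\lambda>0$ they describe the cluster truncated at finite depth, so they converge. Vitali's theorem gives the extension. Finally $\phi(v)=g_v\zeta+O(|\lambda|)$, where $\zeta=\lambda_v+\sum_w\ell_{vw}$ lies in the closed half-plane.
\end{pf}

\subsection{Averaging over the tree}
Write $\lambda=\theta\mu$, and restrict $\mu$ to the region
\[
\mathcal D_f=\{\mu\ne0:\ |\arg\mu|<2\pi/3,\ |\theta\mu|\le f^{3/2}\}.
\]
We write $O^*(x)$ for a quantity bounded there by $C(1+|\mu|)^Cx$, and $o^*(x)$ if the bound has a further factor that tends to $0$ and does not depend on $\mu$. Let $\phi^a,\phi^b$ be the values of $\phi(o)$ when the root's sheet is labeled $a$ or $b$. Define $\sigma$ and $\delta$ by
\[
\E\phi^a=\frac{zf}{2\gamma_0}(\sigma+\delta),\qquad\E\phi^b=\frac{zf}{2\gamma_0}(\sigma-\delta).
\]
The next result reduces the random system \eqref{u} to two scalar equations.

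\begin{prop}\label{avg}
For small $f$, uniformly in $p\in[0,1]$, we have $\sigma=O^*(1)$, $\delta=O^*(1/(1+k))$, and
\begin{align}
2\tau\sigma+\hat\gamma(\sigma^2+\delta^2)&=\mu+O^*(f+\sqrt p\,|\delta|^2),\label{E1}\\
2(\kappa+\hat\gamma\sigma)\delta&=\mu+O^*(f+\sqrt p\,|\delta|).\label{E2}
\end{align}
Here $\kappa=(1+k)(1+O(\sqrt p))$ does not depend on $\mu$. Moreover $\Re(e^{-i\pi/3}\sigma)\ge-C\sqrt f$ when $\Im\mu\ge0$.
\end{prop}
\begin{pf}
Lemma \ref{sector} gives $u,\phi=O^*(f)$, so $\sigma,\delta=O^*(1)$. It also gives the last assertion.

\emph{Step 1: an equation for $\phi$.} For an edge $vw$ write $q,u$ for $q_{vw},u_{vw}$ and $q',u'$ for $q_{wv},u_{wv}$. From \eqref{q} and \eqref{u},
\[
g_v=\frac{q'}{\rho(1-qq')},\qquad\phi(v)=\frac{u'+q'u-uu'}{\rho(1-qq')}.
\]
Combining this with the same formula for $\phi(w)$ gives
\begin{equation}\label{uphi}
u=\rho\big(\phi(w)-q\phi(v)\big)+\frac{(1-q)uu'}{1-qq'} .
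\end{equation}
Sum over $w\sim v$ and use the second equation of \eqref{u}. This yields the exact identity
\[
\Delta\phi(v)=1-e^{-\lambda_v}\prod_w(1-u_{vw})-\sum_wu_{vw}+\sum_w\frac{(1-q)uu'}{1-qq'} .
\]
Expand to second order. By \eqref{uphi}, $u_{vw}=\phi(w)-(1-e_{vw})\phi(v)+O^*(f^2)$. Therefore
\begin{equation}\label{pde}
\Delta\phi(v)=\lambda_v+Q_v(\phi,\phi)+O^*(f^3).
\end{equation}
Here $Q_v$ is a symmetric bilinear form in the values at $v$ and its neighbors. Its coefficients are bounded and do not depend on the labels. At $f=0$ we have $e_{wv}/(1-qq')=(E_1-e_{vw})/E_1$, with $E_j=E_j(v)$. So
\[
Q_v(1,1)=-E_2+\sum_w\frac{e_{vw}^2(E_1-e_{vw})}{E_1}=-\frac{3E_3}{E_1}=-\gamma_v .
\]

\emph{Step 2: spectral gaps.} We work in the space $L^2$ of functions $F$ of the rooted tree, with inter-edges marked but without labels. We write $F(w)$ for the value after moving the root to $w$. Let $\chi$ indicate that $o$ has an inter-edge, and let $o'$ be its other end. Define
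\[
\Delta^\pm F(o)=d_oF(o)-\rho\sum_{w\sim o,\,w\ne o'}F(w)\mp\rho\chi F(o').
\]
By mass transport these operators are self-adjoint, and
\[
\langle F,\Delta^\pm F\rangle=f\,\E d_o|F|^2+\frac\rho2\,\E\sum_{w\sim o,\,w\ne o'}|F(o)-F(w)|^2+\frac\rho2\,\E\chi|F(o)\mp F(o')|^2 .
\]
On the root's sheet, $F$ is an equivariant function of the i.i.d.\ attachments. Any such process on the $z$-regular tree has correlation at most $2\sqrt{z-1}/z<1$ between neighbors \cite{BSV}. So $\Var F\le C\langle F,\Delta^\pm F\rangle$. In addition, $2\sqrt p\,|\E F|\le\|\chi(F(o)+F(o'))\|+2\sqrt{\Var F}$, so
\begin{equation}\label{gap}
p\|F\|^2\le C\langle F,\Delta^-F\rangle .
\end{equation}
Pairing $\Delta^\pm F$ with $F-\E F$ gives
\begin{equation}\label{fluct}
\|F-\E F\|\le C\Big(\sqrt{\Var(\Delta^\pm F)}+|\E F|\,\|\Delta^\pm1-zf\|\Big).
\end{equation}
Note that $\Delta^+1-zf=f\chi$ and $\Delta^-1-zf=(2-f)\chi$.

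\emph{Step 3: the even part.} Put $\phi^\pm=(\phi^a\pm\phi^b)/2$, $S=\E\phi^+$ and $D=\E\phi^-$. Let $\tilde\phi$ equal $\phi^-$ on the root's sheet and $-\phi^-$ at $o'$. Adding and subtracting \eqref{pde} for the two labelings gives
\begin{align}
\Delta^+\phi^+&=\lambda/2+Q_o(\phi^+,\phi^+)+Q_o(\tilde\phi,\tilde\phi)+O^*(f^3),\label{plus}\\
\Delta^-\phi^-&=\lambda/2+2Q_o(\phi^+,\tilde\phi)+O^*(f^3).\label{minus}
\end{align}
Both right sides are $O^*(f^2)$. So \eqref{gap} gives $D=O^*(f^2/p)$, which completes the bound on $\delta$. By \eqref{fluct}, on the root and its neighbors,
\begin{equation}\label{flat}
\|\phi^+-S\|=O^*(f^2),\qquad\|\tilde\phi-D\|=O^*(f^2+\sqrt p\,|D|).
\end{equation}
The sign change at $o'$ contributes at most $2\sqrt p\,|D|$ to the second norm.

Take the expectation of \eqref{plus}. The left side becomes $f\,\E[d_o\phi^+]=f(z+p)S+O^*(f^3)$. By \eqref{flat}, the quadratic terms become $-\gamma(p)(S^2+D^2)+O^*(f^3+\sqrt p\,|D|^2)$. Rescaling gives \eqref{E1}.

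\emph{Step 4: the odd part.} We use a corrector, as is usual in homogenization. Since $\Delta^-\ge zf$, there are a real $\psi\in L^2$ and a number $\kappa>0$ with $\Delta^-\psi=zf\kappa$ and $\E\psi=1$. By \eqref{fluct}, $\|\psi-1\|\le C\sqrt p$. Pair \eqref{minus} with $\psi$, and use \eqref{flat} and $\phi^+=O^*(f)$. This gives
\[
zf\kappa D=\lambda/2-2\gamma(p)SD+O^*(f^3+f\sqrt p\,|D|),
\]
which rescales to \eqref{E2}.

To estimate $\kappa$, let $\chi_v$ indicate an inter-edge at $v$, and define
\[
\psi_0=1-2c\sum_{v\text{ in the root's sheet}}(\chi_v-p)\,g(z-1)^{-\mathrm{dist}(o,v)} .
\]
Then $\E\psi_0=1$ and $\|\psi_0-1\|\le C\sqrt p$. The Laplacian of the sheet maps $\psi_0$ to $-2c(\chi-p)$. Given $\chi=1$, we have $\psi_0(o)+\psi_0(o')=2-4cg+\xi=2c+\xi$, where $\xi$ has conditional $L^2$ norm $O(\sqrt p)$. Hence
\[
\Delta^-\psi_0=zf+2cp+\chi\xi+\xi',\qquad\|\chi\xi\|=O(p),\quad\E|\chi\xi|=O(p^{3/2}),\quad\|\xi'\|=O(f\sqrt p).
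\]
Therefore $zf\kappa=\langle\psi_0,\Delta^-\psi\rangle=\langle\Delta^-\psi_0,\psi\rangle=zf+2cp+O(\sqrt p\,(f+p))$.
\end{pf}

\subsection{Recovering the risk}
We invert along a Hankel contour, as in singularity analysis \cite{FO}. Let $\mathcal H$ come in along $\arg\mu=-5\pi/8$, follow the unit circle through $\mu=1$, and go out along $\arg\mu=5\pi/8$. Put
\[
\I[F]=\frac1{i\sqrt\pi}\int_{\mathcal H}e^{\mu y}F(\mu)\frac{d\mu}\mu ,\qquad\Gm{y}=\int_y^\infty t^{-3/2}e^{-t}\,dt .
\]
The factor $e^{\mu y}$ decays exponentially along $\mathcal H$, so $\I$ turns $O^*$ and $o^*$ into $O$ and $o$. For functions of polynomial growth, restricting $\mathcal H$ to $\mathcal D_f$ causes an error smaller than any power of $f$. This restriction is understood for $\sigma$ and $\delta$. Hankel's formula gives $\I[\mu]=0$ and
\begin{equation}\label{hankel}
\I\big[\sqrt{1+\mu}-1\big]=\Gm y,\quad\I\big[\mu\sqrt{1+\mu}\big]=-\frac{e^{-y}}{y^{3/2}},\quad\I\Big[\frac{\mu^2}{\sqrt{1+\mu}}\Big]=-\frac{(2y+1)e^{-y}}{y^{3/2}} .
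\end{equation}

\begin{lem}\label{inv}
Uniformly in $p$ and $\beta$, $\hat R_\beta=\I[\sigma+\beta\delta]+O(f)$.
\end{lem}
\begin{pf}
Extend $\Omega_\beta$ by zero to $t<0$. Its Laplace transform is $(S+\beta D)/\lambda$. Let $\tilde\Omega$ be its convolution with a centered Gaussian of variance $1/f$. By monotonicity and Proposition \ref{sand}, $R_\beta$ lies between $\tilde\Omega(n+1/f)$ and $\tilde\Omega(n-2/f)$, up to $O(f^2)$. For $t=n+O(1/f)$,
\[
\tilde\Omega(t)=\frac1{2\pi i}\int_{\Re\lambda=\theta}e^{\lambda t+\lambda^2/(2f)}(S+\beta D)\frac{d\lambda}\lambda .
\]
By Lemma \ref{sector}, we may deform the line so that it follows $\theta\mathcal H$ up to $|\lambda|=\lambda_0/2$, returns to the imaginary axis along that circle, and then follows the axis. The function $S+\beta D$ is bounded on this contour.

The outer parts contribute $O(e^{-1/(Cf)})$ because of the Gaussian factor. The parts of the rays with $|\lambda|>f^{3/2}$ contribute $O(e^{-1/(C\sqrt f)})$ because of $e^{\lambda t}$. On the rest, the exponential equals $e^{\mu y}(1+O^*(f))$ and $S+\beta D=O^*(f)$. So replacing the exponential by $e^{\mu y}$ costs $O(f^2)$.
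\end{pf}

\section{Three regimes of coupling}

For $k\ge0$ and $\mu>0$, consider the system
\begin{equation}\label{w}
w_a^2+2w_a+k(w_a-w_b)=2\mu,\qquad w_b^2+2w_b+k(w_b-w_a)=0 .
\end{equation}
It has at most one nonnegative solution, since the difference of two solutions satisfies a strictly diagonally dominant linear system. With $k'=1+k/2$, iterate
\[
w_a\leftarrow\sqrt{k'^2+2\mu+kw_b}-k',\qquad w_b\leftarrow\sqrt{k'^2+kw_a}-k'
\]
from zero. The iterates increase and are bounded by $\mu$, so they converge to the solution.

Recall that a complete Bernstein function has the form $c_0+c_1\mu+\int_0^\infty\frac\mu{\mu+r}\,m(dr)$ with $c_0,c_1,m\ge0$. The class contains $\sqrt{k'^2+\mu}-k'$, and it is closed under sums, compositions and pointwise limits \cite[Chapters 6--7]{SSV}. So $w_a$, $w_b$ and $\sigma_k=(w_a+w_b)/2$ belong to it, and they are analytic off $(-\infty,0]$. Define
\begin{align}
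F_k(y)&=\I[\sigma_k],\qquad\text{so that }F_0(y)=\tfrac12\Gm{y/2},\notag\\
H(p;y)&=\frac\tau{\hat\gamma}\,\Gamma\Big(-\frac12,\frac{\tau^2y}{\hat\gamma}\Big),\notag\\
A&=\Big(\alpha-\frac2z\Big)\frac{e^{-y}}{\sqrt y}-\Big(\alpha-\frac1z\Big)\Gm y,\label{A}\\
B_\beta&=\frac{(z^2-2)^2}{32(z-2)^2}\,\frac{(2y+1+4\beta)e^{-y}}{y^{3/2}}.\label{B}
\end{align}
By Lemma \ref{gam}, $H(p;y)=\Gm y+Ap+o(p)$ as $p\to0$.

\begin{theo}\label{regimes}
Fix $z\ge3$ and $y>0$. Let $f\to0$, with $p=p(f)\in[0,1]$.
\begin{enumerate}
\item[(i)] If $k\to k_0<\infty$, then $\hat R_0\to F_{k_0}(y)$.
\item[(ii)] If $p/f\to\infty$, then $\hat R_0=H(p;y)+O(f+f^2/p^2)$.
\item[(iii)] If $p/f\to\infty$ and $p\to0$, then for each $\beta$,
\[
\hat R_\beta=\Gm y+Ap+B_\beta\frac{f^2}{p^2}+o\Big(p+\frac{f^2}{p^2}\Big).
\]
\end{enumerate}
\end{theo}
\begin{pf}
(i) Here $p\to0$, so $\tau,\hat\gamma\to1$ and $\kappa\to1+k_0$. For fixed $\mu>0$, the numbers $\sigma\pm\delta$ are bounded and nonnegative. Adding and subtracting \eqref{E1} and \eqref{E2} shows that their limit points solve \eqref{w} with $k=k_0$. So $\sigma\to\sigma_{k_0}$ for $\mu>0$, and by Vitali's theorem throughout the sector. Lemma \ref{inv} and dominated convergence finish the proof.

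(ii) Let $\bar\sigma=(\sqrt{\tau^2+\hat\gamma\mu}-\tau)/\hat\gamma$, which solves $2\tau\bar\sigma+\hat\gamma\bar\sigma^2=\mu$. By \eqref{hankel} and scaling, $\I[\bar\sigma]=H(p;y)$. From \eqref{E1},
\begin{equation}\label{stab}
(\sigma-\bar\sigma)\Big(\tau+\hat\gamma\sigma+\sqrt{\tau^2+\hat\gamma\mu}\Big)=-\hat\gamma\delta^2+O^*(f+\sqrt p\,|\delta|^2).
\end{equation}
For $\Im\mu\geq0$, the second factor multiplied by $e^{-i\pi/3}$ has real part at least $1/2-C\sqrt f$. So that factor is bounded away from zero, and by conjugation the same holds for $\Im\mu<0$. Since $\delta=O^*(1/k)$, we get $\sigma=\bar\sigma+O^*(f+k^{-2})$. Now apply Lemma \ref{inv}.

(iii) Now $\kappa\sim k$, $\hat\gamma\to1$, $f=O(p/k)$, and $\sigma=\sqrt{1+\mu}-1+o^*(1)$. Equation \eqref{E2} first gives $\delta=\mu/(2\kappa)+O^*(k^{-2})$. Substituting this back into \eqref{E2} and into \eqref{stab} gives
\[
\delta=\frac\mu{2\kappa}-\frac{\mu(\sqrt{1+\mu}-1)}{2k^2}+o^*(k^{-2}),\qquad
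\sigma=\bar\sigma-\frac{\mu^2}{8k^2\sqrt{1+\mu}}+o^*(k^{-2})+O^*(f).
\]
Terms linear in $\mu$ do not contribute to $\I$. By \eqref{hankel} and Lemma \ref{inv},
\[
\hat R_\beta=H(p;y)+\frac{(2y+1+4\beta)e^{-y}}{8k^2y^{3/2}}+o(k^{-2})+O(f).
\]
Finally, $k=2(z-2)p/((z^2-2)f)$ and $f=o(p)$.
\end{pf}

\section{Results on the optimal interconnectivity}

To find the global minimum of the risk we must compare the three regimes. The next two lemmas show that, for large enough cutoffs, the risk in the two outer regimes exceeds the middle value $\Gm y$.

\subsection{Too little coupling is worse than sparse coupling}

\begin{lem}\label{little}
If $y\ge2\ln2$, then $F_k(y)>\Gm y$ for every finite $k\ge0$.
\end{lem}
\begin{pf}
Let $X=1+\sigma_k$ and $\delta_k=(w_a-w_b)/2$. The system \eqref{w} becomes
\begin{equation}\label{X}
X^2+\delta_k^2=1+\mu,\qquad2(X+k)\delta_k=\mu .
\end{equation}
By \eqref{w}, $|\sigma_k|=O(1+|\mu|^{1/2})$ on the whole slit plane, and $\sigma_k(0+)=0$. Stieltjes inversion therefore gives
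\[
\sigma_k(\mu)=\frac1\pi\int_0^\infty\frac{\mu\,\eta_k(r)}{r(\mu+r)}\,dr,\qquad F_k(y)=\frac2{\sqrt\pi}\int_0^\infty e^{-ry}\eta_k(r)\frac{dr}r,
\]
where $\eta_k(r)=\Im X(-r+i0)\ge0$ almost everywhere. The same formulas hold for $\sqrt{1+\mu}-1$ and $\Gm y$, with $\eta_\infty(r)=\sqrt{(r-1)_+}$. Both Bernstein functions have slope $1/2$ at $0$, so
\begin{equation}\label{sumrule}
\int_0^\infty(\eta_k-\eta_\infty)\frac{dr}{r^2}=0 .
\end{equation}

We claim that, almost everywhere, $\eta_k=0$ on $(0,1/2)$, and that for some finite $r_*\ge1$ we have $\eta_k\ge\eta_\infty$ below $r_*$ and $\eta_k<\eta_\infty$ above it. For $k=0$ this is clear from $\eta_0=\frac12\sqrt{(2r-1)_+}$.

Let $k>0$, and write $X(-r+i0)=\xi+i\eta$. For $\Im\mu>0$, the numbers $w_a+k'$ and $w_b+k'$ lie in the upper half-plane, and so do their squares. Their real parts are thus positive, which gives $\xi+k\geq k/2>0$. If $\eta=0$, then \eqref{X} makes $\delta_k$ real and forces $r\le1$.

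Suppose $\eta>0$. Put $L=|X+k|^2$ and $s=r/(2L)$, so that $\delta_k=-s\,\overline{(X+k)}$. The imaginary part of the first equation in \eqref{X} gives $\xi=s^2(\xi+k)$. Hence $s<1$, and $M:=(\xi+k)^2=k^2/(1-s^2)^2$. The real part, together with $\eta^2=L-M$, gives
\[
L=\frac{M(1+s^2)^2-1}{(1-s)^2}.
\]
Thus $r=2sL$ is a strictly increasing function of $s$ on the interval where $L>0$. The inequality $L>M$ reads $M(2s+s^2+s^4)>1$. This gives $4sM>1$, and so $r>2sM>1/2$. Finally, substitution gives
\[
\eta^2-(r-1)=\frac{s^2}{(1-s)^2}\Big[1+M\,(1-4s+s^2-2s^3)\Big].
\]
On $(0,1)$ the cubic decreases from $1$ to $-4$, while $M$ increases to infinity. So the bracket changes sign exactly once, from positive to negative. This proves the claim.

By \eqref{sumrule},
\[
F_k(y)-\Gm y=\frac2{\sqrt\pi}\int_{1/2}^\infty\big(re^{-ry}-r_*e^{-r_*y}\big)(\eta_k-\eta_\infty)\frac{dr}{r^2}.
\]
For $y\ge2\ln2$, the function $re^{-ry}$ is strictly decreasing on $[1,\infty)$. It is at least $e^{-y}$ on $[1/2,1]$, by log-concavity and its values at the endpoints. So the integrand is nonnegative, and it is positive for $r>r_*$.
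\end{pf}

\subsection{Too much coupling is also worse}

\begin{lem}\label{much}
If $y\ge(z+2)/3$, then $\ln\dfrac{H(p;y)}{H(0;y)}\ge\dfrac{(z-2)p}{6z^3}$ for all $p\in[0,1]$. In particular $A>0$.
\end{lem}
\begin{pf}
Put $x=\tau^2/\hat\gamma$, so that $H(p;y)=\tau^{-1}x\,\Gm{xy}$. By Lemma \ref{gam}, $\frac9{16}x_+\le x\le x_+$, where $x_+=\tau^2/(1+\frac{2p}{z-2})$. The function $x_+$ decreases in $p$ to $1-3/z^2-2/z^3\ge16/27$. Hence $x\ge1/3$. Also,
\[
1-x\ge1-x_+=\frac pz\cdot\frac{4-p(z-2)/z}{z-2+2p}\ge\frac pz\cdot\frac{3z+2}{z^2}.
\]
Since $s-1\ge\ln s$, we have
\[
\Gm u=\frac{e^{-u}}{\sqrt u}\int_1^\infty s^{-3/2}e^{-u(s-1)}ds\le\frac{e^{-u}}{\sqrt u\,(u+1/2)} .
\]
So the derivative of $-\ln(u\Gm u)$ is at least $1-1/(2u)$. Integrate this from $xy$ to $y$, and use $\frac12\ln x\ge-\frac56(1-x)$ on $[1/3,1]$:
\[
\ln\frac{H(p;y)}{H(0;y)}\ge\Big(y-\frac56\Big)(1-x)-\frac pz\ge\frac pz\Big(\frac{(2z-1)(3z+2)}{6z^2}-1\Big)=\frac{(z-2)p}{6z^3}.
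\]
\end{pf}

\subsection{The optimum scales as $f^{2/3}$}

\begin{theo}\label{main}
Fix $z\ge3$ and $y\ge(z+2)/3$, and take the cutoff $n=y(z-2)^3/(z^2(z-1)f^2)$. Let $p^*=p^*(f)$ minimize $R_0$ over $[0,1]$, or come within $o(f^{5/3})$ of its infimum. Then, as $f\to0$,
\[
p^*\sim\Big(\frac{2B_0}A\Big)^{1/3}f^{2/3},
\]
where $A,B_0>0$ are given by \eqref{A} and \eqref{B}. Moreover
\[
\hat R_0(p^*)=\Gm y+\tfrac32Ap^*+o(f^{2/3}),\qquad\frac{R_0(p^*)}{R_0(0)}\to\frac{2\,\Gm y}{\Gm{y/2}}<1 .
\]
\end{theo}
\begin{pf}
Since $A,B_0>0$, the function $Ax+B_0/x^2$ on $(0,\infty)$ tends to infinity at both ends. It has a unique minimum, at $x_0=(2B_0/A)^{1/3}$, with value $\frac32Ax_0$. Theorem \ref{regimes}(iii) at $p=x_0f^{2/3}$ therefore gives
\begin{equation}\label{upper}
\hat R_0(p^*)\le\Gm y+\tfrac32Ax_0f^{2/3}+o(f^{2/3}).
\end{equation}
Suppose $p^*/f$ has a finite limit along a subsequence. Then Theorem \ref{regimes}(i) and Lemma \ref{little} contradict \eqref{upper}; the lemma applies because $y\ge5/3>2\ln2$. Suppose instead that $p^*$ has a positive limit along a subsequence. Then Theorem \ref{regimes}(ii), the continuity of $H$, and Lemma \ref{much} contradict \eqref{upper}.

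So $f\ll p^*\ll1$, and Theorem \ref{regimes}(iii) applies at $p^*$. With $x=p^*/f^{2/3}$, it gives
\[
\hat R_0(p^*)=\Gm y+(1+o(1))(Ax+B_0/x^2)f^{2/3}.
\]
Together with \eqref{upper}, this forces $x\to x_0$. The last assertion follows from the case $k=0$ of Theorem \ref{regimes}(i) and Lemma \ref{little}.
\end{pf}

\subsection{Regular(3)-Bernoulli($p$)-Regular(3): comparison with the published simulation}
For $z=3$ we have $y=18nf^2$ and $\alpha=22/7$. The simulation in \cite{BDL12} used $f=0.01$ and $n=1000$, so $y=1.8$, which satisfies the hypothesis $y\ge5/3$. Here $\Gm{1.8}\approx0.0416$, $A\approx0.188$ and $B_0\approx0.482$. The formula of Theorem \ref{main} becomes
\[
1.72\,f^{2/3}\approx0.080,
\]
and the reported optimum is $0.075\pm0.01$.

The formula also suggests why that optimum was insensitive to the cutoff. As $y\to\infty$, the ratio $2B_0/A$ tends to the finite limit $1029/416$, so the predicted value falls only to $0.063$.

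The simulation had $N=2000$, which is comparable to $n$, and $f^{2/3}$ is not very small at $f=0.01$. Our error terms do not guarantee accuracy at these values, so the comparison is only a consistency check.

\subsection{Sparse coupling can destabilize networks individually}
For every $y>0$ and $f\ll p\ll1$, Theorem \ref{regimes} gives
\[
\frac{R_0(p)}{R_0(0)}\to\frac{2\,\Gm y}{\Gm{y/2}} .
\]
This limit tends to $0$ as $y\to\infty$, but it tends to $\sqrt2$ as $y\to0$. So in the power-law range of sizes, sparse coupling \emph{increases} a network's risk. In particular, Theorem \ref{main} needs some lower bound on $y$.

This is consistent with the distributions computed in \cite{BDL10}. Since $R_1(0)=2R_0(0)$, the ratio for local cascades alone tends to $1/\sqrt2$, which is a stabilization of the kind found there. But Theorem \ref{regimes}(iii) shows that inflicted cascades are, to leading order, as frequent as local ones. Counting them doubles the ratio.

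\subsection{The individual optimum costs the system little}
Define $\hat R^{\rm tot}$ like $\hat R_0$, with the total number of topplings in place of $T_a$.

\begin{prop}
Uniformly in $p\in[0,1]$, $\hat R^{\rm tot}(p)=H(p;y/2)+O(f)$. If $y\ge2(z+2)/3$, then $\hat R^{\rm tot}(p^*)/\inf_p\hat R^{\rm tot}(p)-1$ is positive and of exact order $f^{2/3}$.
\end{prop}
\begin{pf}
Repeat Section 3 with $\lambda_v=\lambda$ at every node. Then $\delta=0$, and $2\mu$ replaces $\mu$ in \eqref{E1}. The argument at \eqref{stab} gives $\sigma(\mu)=\bar\sigma(2\mu)+O^*(f)$ for all $p$, which proves the first claim. By Lemma \ref{much}, $H(\cdot\,;y/2)$ is minimized at $0$ and has positive slope there. The second claim now follows from Theorem \ref{main}.
\end{pf}

\section{Discussion and Conclusion}
We have derived the optimal interconnectivity observed in \cite{BDL12} directly from the sandpile dynamics. Waves of topplings form a branching process whose probabilities are set by conductances rather than by degrees alone. A spectral gap reduces this random process to two scalar equations, and an analytic continuation makes their errors small enough to locate the optimum.

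The optimum has a simple interpretation. A large avalanche has about $1/f$ generations, and each line of descent changes network at a rate of order $p$. So a coupling $p\gg f$ already yields nearly the whole benefit of sharing load. Further links reduce the remaining imbalance, of order $f^2/p^2$, at a cost proportional to $p$. Because $p^*\to0$, the conflict between individual and collective interests described in \cite{BDL10} is mild in this limit. For large cutoffs, a network cuts its own risk by a constant factor while raising the system's risk by a fraction of order $f^{2/3}$.

Several questions remain. We let $N\to\infty$ before $f\to0$, so cascades comparable in size to the network are not covered. The condition $y\ge(z+2)/3$ is sufficient, but we do not claim that it is sharp. Finally, our reduction uses the symmetry between $a$ and $b$. Networks of unequal degree, for which \cite{BDL12} found that the two sides prefer different couplings, would require an asymmetric version of Proposition \ref{avg}.

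\end{document}
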